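\documentclass{amsart}

\usepackage{amsmath,amssymb}
\usepackage{ytableau}
\usepackage{hyperref}
\ytableausetup{mathmode,boxsize=1.2em,centertableaux}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\Qsym}{\textsl{QSym}}
\newcommand{\Nsym}{\textsl{NSym}}
\newcommand{\qs}{\mathcal{S}}
\newcommand{\nqs}{\mathcal{S}^*}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cskew}{/\!\!/}
\newcommand{\SCT}{\operatorname{SCT}}
\newcommand{\rect}{\operatorname{rect}}
\newcommand{\jdt}{\operatorname{jdt}}
\newcommand{\wt}[1]{\widetilde{#1}}
\newcommand{\rt}[1]{\xrightarrow{\ t_{#1}\ }}
\newcommand{\dn}[1]{\big\downarrow\rlap{$\scriptstyle u_{#1}$}}

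\begin{document}

\title[The noncommutative Littlewood-Richardson rule]{A short proof of the noncommutative Littlewood-Richardson rule}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The noncommutative Littlewood-Richardson rule of Bessenrodt, Luoto and van Willigenburg states that the structure constants of the noncommutative Schur functions count standard skew composition tableaux with a prescribed rectification. We give a short bijective proof of this rule. The partitions in a jeu de taquin growth diagram are lifted to compositions, using the box adding operators in one direction and Tewari's jeu de taquin operators in the other. The rule then comes down to checking that a single square commutes.

As applications we obtain a right-handed form of the rule, which contains Tewari's right Pieri rules, and we recover the anti-morphism from the algebra of Poirier and Reutenauer to $\Nsym$.
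\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

In 1934 Littlewood and Richardson \cite{LR} proposed a combinatorial description of the coefficients in the product of Schur functions
\[ s_\lambda s_\mu=\sum_\nu c^\nu_{\lambda\mu}s_\nu . \]
In the form due to Sch\"utzenberger \cite{schutz}, their rule says that $c^\nu_{\lambda\mu}$ is the number of standard tableaux of shape $\nu/\mu$ that jeu de taquin carries to a fixed standard tableau of shape $\lambda$. The heart of the matter is that this number is the same for every tableau of shape $\lambda$. Fomin's growth diagrams \cite{fomin} and tableau switching \cite{BSS} explain this by letting the two factors exchange roles.

The symmetric functions are a subalgebra of the Hopf algebra $\Qsym$ of quasisymmetric functions \cite{gessel}, and a quotient of its dual $\Nsym$, the Hopf algebra of noncommutative symmetric functions \cite{GKLLRT,MR}. Haglund, Luoto, Mason and van Willigenburg \cite{HLMvW} refined the Schur functions to a basis $\{\qs_\alpha\}$ of $\Qsym$ indexed by compositions. Bessenrodt, Luoto and van Willigenburg then introduced the dual basis $\{\nqs_\alpha\}$ of noncommutative Schur functions. Their main theorem \cite[Theorem 3.5]{BLvW} is that in the product
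\[ \nqs_\alpha\cdot\nqs_\beta=\sum_\gamma C^\gamma_{\alpha\beta}\,\nqs_\gamma \]
the coefficient $C^\gamma_{\alpha\beta}$ counts the standard composition tableaux of shape $\gamma\cskew\beta$ that rectify to a canonical tableau $U_\alpha$. The difficulty beyond the classical case is to control the \emph{order} of the parts of $\gamma$, which jeu de taquin on partition shapes does not record.

The proof in \cite[Section 4]{BLvW} refines Haiman's dual equivalence \cite{haiman} and has three parts: a case analysis of dual Knuth moves, a study of ``rigid'' pairs of rows under Mason's insertion algorithm \cite{mason}, and an induction showing that certain graphs of tableaux are connected. The rule has since been specialized and reformulated \cite{BTvW,RT,tewari}, but we are not aware of an independent proof.

In this paper we show that the classical growth diagram argument can be made to record the order of the parts. There are two known ways of adding a cell in column $c$ to a composition: the operator $t_c$ that underlies composition tableaux \cite{BLvW}, and the operator $u_c$ of Tewari \cite{tewari}. We prove that every growth diagram commutes when its horizontal steps are read as $t$'s and its vertical steps as $u$'s. This yields a formula for the outer shape $\gamma$ in which the rectified tableau enters only through its shape $\alpha$, and the rule follows. None of the three parts above is needed, and no result of \cite{BLvW} is assumed. We quote only classical facts about jeu de taquin (Theorem~\ref{thm:jdt}) and the standard facts about $\Qsym$ in Subsection~\ref{subsec:qsym}.

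The closest earlier work is that of Tewari \cite{tewari}, who showed that $u_c$ describes the effect of a backward slide on the shape of a composition tableau, extended such slides to skew shapes, and obtained right Pieri rules. Our Lemma~\ref{lem:square} can be viewed as a local form of this compatibility with slides. Its one ingredient, Lemma~\ref{lem:td}, is contained in relations found by van Willigenburg \cite[Section 2.3]{vW}. Both lemmas are proved here from the definitions. What we add is the observation that these operators lift entire growth diagrams, and that this proves the rule.

The paper is organized as follows. Section~\ref{sec:back} collects the background. In Section~\ref{sec:rule} we state the rule as Theorem~\ref{thm:main}, and in Section~\ref{sec:proof} we prove it. Section~\ref{sec:apps} gives two applications, and Section~\ref{sec:further} ends with a question.

\section{Background}\label{sec:back}

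\subsection{Compositions, partitions, and tableaux}\label{subsec:tableaux}

A \emph{composition} $\alpha$ is a finite sequence of positive integers, its \emph{parts}. Sorting the parts into weakly decreasing order gives the \emph{underlying partition} $\wt\alpha$. We write $\emptyset$ for the empty composition and $[n]$ for $\{1,\dots,n\}$. The diagram of $\alpha$ has $\alpha_r$ left-justified cells in the $r$-th row from the top, and $(r,k)$ is the cell in row $r$ and column $k$.

A \emph{standard reverse tableau} (SRT) of skew partition shape $\nu/\mu$ is a bijective filling of $\nu/\mu$ by $[n]$ that decreases along rows and down columns. We identify it with the saturated chain of partitions from $\mu$ to $\nu$ obtained by adding the cells containing $n,n-1,\dots,1$ in this order.

If the diagram of a composition $\beta$ fits in the \emph{lower} left corner of that of $\gamma$, the remaining cells of $\gamma$ form the skew shape $\gamma\cskew\beta$. We call $\mu$ and $\beta$ the \emph{inner} shapes and $\nu$ and $\gamma$ the \emph{outer} shapes. A shape is \emph{straight} if its inner shape is $\emptyset$. The following is the standard case of \cite[Definition 2.9]{BLvW}.

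\begin{definition}[Standard composition tableau]\label{def:SCT}
Let $T$ be a bijective filling of $\gamma\cskew\beta$ by $[n]$. Set $T=\infty$ on the cells of $\beta$ and $T=0$ outside $\gamma$. Then $T$ is a \emph{standard composition tableau} (SCT) if
\begin{enumerate}
\item the entries of $\gamma\cskew\beta$ decrease along each row;
\item the entries of $\gamma\cskew\beta$ in column $1$ increase from top to bottom;
\item for each cell $(s,k+1)$ of $\gamma\cskew\beta$ with $k\ge1$, there is no $r<s$ such that
\[ T(r,k)>T(s,k+1)>T(r,k+1). \]
\end{enumerate}
The set of these tableaux is denoted $\SCT(\gamma\cskew\beta)$. It is empty if $\beta$ does not fit in $\gamma$.
\end{definition}

The \emph{canonical tableau} $U_\alpha\in\SCT(\alpha)$ has the $\alpha_1$ smallest entries in its first row, the next $\alpha_2$ in its second row, and so on.

Let $T$ be an SRT or an SCT with $n$ cells, and let $c_m$ be the column containing $m$. The \emph{column sequence} of $T$ is $(c_n,\dots,c_1)$, and its \emph{descents} are the $m\in[n-1]$ with $c_m\le c_{m+1}$. Its \emph{column word} $w_{col}(T)$ lists the columns from left to right, each in increasing order. Both the descents and the column word depend only on the column sequence.

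\begin{definition}[Box adding operators]
The operator $t_1$ prepends a part $1$ to a composition. For $c\ge2$, the operator $t_c$ adds $1$ to the leftmost part equal to $c-1$, and is undefined if there is no such part. For a tableau $T$ with column sequence $(c_n,\dots,c_1)$ we put $t_T=t_{c_1}\cdots t_{c_n}$, the rightmost factor acting first.
\end{definition}

The operator $t_c$ has the following property.
\begin{equation}\label{eq:lift}
\parbox{0.82\textwidth}{It is defined on $\alpha$ exactly when a cell can be added to the partition $\wt\alpha$ in column $c$, and its effect on $\wt\alpha$ is to add that cell.}
\end{equation}
The next proposition is \cite[Propositions 2.11 and 2.17]{BLvW} for standard tableaux. We include a proof.

\begin{proposition}\label{prop:chains}
Let $\beta$ and $\gamma$ be compositions.
\begin{enumerate}
\item Taking column sequences is a bijection from $\SCT(\gamma\cskew\beta)$ to the set of sequences $(c_n,\dots,c_1)$ such that $t_{c_1}\cdots t_{c_n}\beta=\gamma$.
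\item There is a bijection $\rho_\beta$, preserving column sequences, from the SCT with inner shape $\beta$ to the SRT with inner shape $\wt\beta$. The outer shape of $\rho_\beta^{-1}(T)$ is $t_T\beta$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $T$ be a bijective filling of $\gamma\cskew\beta$ by $[n]$, and let $\gamma^m$ be the set of cells where $T>m$, so that $\gamma^n=\beta$ and $\gamma^0=\gamma$. The first two conditions of Definition~\ref{def:SCT} say that each $\gamma^m$ is a composition diagram in the lower left corner of $\gamma$. Assume that they hold. If $m$ is in column $1$, then $\gamma^{m-1}=t_1\gamma^m$. If $m$ is in the cell $(s,k+1)$ with $k\ge1$, then row $s$ of $\gamma^m$ has length $k$. The third condition at this cell says that no higher row of $\gamma^m$ has length $k$, that is, $\gamma^{m-1}=t_{k+1}\gamma^m$. So SCT correspond exactly to chains from $\beta$ to $\gamma$ with $\gamma^{m-1}=t_{c_m}\gamma^m$ for all $m$, which proves (1).

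By \eqref{eq:lift}, $t_{c_1}\cdots t_{c_n}\beta$ is defined if and only if $(c_n,\dots,c_1)$ is the column sequence of an SRT with inner shape $\wt\beta$, and this SRT is unique. Hence (2) follows from (1).
\end{proof}

The map $\rho=\rho_\emptyset$, which sorts each column, is Mason's bijection \cite{mason,HLMvW}.

\subsection{Rectification and growth diagrams}\label{subsec:growth}

Let $P(w)$ be the reverse Schensted insertion tableau of a permutation $w$, formed by row insertion with the order of the alphabet reversed. For an SRT $T$ put $\jdt(T)=P(w_{col}(T))$. As in \cite{BLvW}, the \emph{rectification} of an SCT $T$ with inner shape $\beta$ is the straight SCT
\[ \rect(T)=\rho^{-1}\bigl(P(w_{col}(T))\bigr)=\rho^{-1}\bigl(\jdt(\rho_\beta(T))\bigr). \]

\begin{example}\label{ex:rect}
Let $\beta=(1,2)$. The following SCT has column sequence $(3,1,2)$, column word $213$, and outer shape $t_2t_1t_3\beta=(2,1,3)$.
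\[
T=\begin{ytableau} 2&1\\ \bullet\\ \bullet&\bullet&3\end{ytableau}
\qquad
\rho_\beta(T)=\begin{ytableau} \bullet&\bullet&3\\ \bullet&1\\ 2\end{ytableau}
\qquad
\rect(T)=\begin{ytableau} 2&1\\ 3\end{ytableau}=U_{(2,1)}
\]
\end{example}

\begin{definition}[Growth diagram]\label{def:growth}
A \emph{growth diagram} is a rectangular array of partitions with $\emptyset$ in the upper left corner, such that each step to the right and each step down adds one cell, and each unit square obeys the following rule. If the two cells added in crossing the square are not adjacent, then the two routes around the square add them in opposite orders.
\end{definition}

If the two cells are adjacent, they can only be added in one order. The rows and columns of a growth diagram are saturated chains, and hence are SRT. We name its four \emph{sides} as follows.
\[
\begin{array}{ccc}
\emptyset&\xrightarrow{\ \ V\ \ }&\lambda\\[2pt]
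\llap{$\scriptstyle S$}\big\downarrow&&\big\downarrow\rlap{$\scriptstyle R$}\\[2pt]
\mu&\xrightarrow{\ \ T\ \ }&\nu
\end{array}
\]
We use the following classical facts; see \cite[Chapters 1 and 2]{fulton} and \cite[Section A1.2]{fomin}. Those sources treat increasing tableaux, which correspond to ours under $m\mapsto n+1-m$.

\begin{theorem}[Sch\"utzenberger, Fomin]\label{thm:jdt}\leavevmode
\begin{enumerate}
\item Any sequence of jeu de taquin slides that takes an SRT $T$ to a straight shape ends at $\jdt(T)$. The tableaux $T$ and $\jdt(T)$ have the same descents.
\item Each row of a growth diagram is obtained from the row below it by one jeu de taquin slide.
\end{enumerate}
\end{theorem}

\begin{corollary}[Switching]\label{cor:switch}
Fix straight SRT $S$ and $V$ of shapes $\mu$ and $\lambda$. The growth diagrams with left side $S$ and top side $V$ give a bijection $T\leftrightarrow R$ between
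\begin{itemize}
\item the SRT $T$ with inner shape $\mu$ and $\jdt(T)=V$, and
\item the SRT $R$ with inner shape $\lambda$ and $\jdt(R)=S$.
\end{itemize}
\end{corollary}

\begin{proof}
In a unit square, either route determines the other. So $S$ together with any SRT $T$ of inner shape $\mu$ extends to a unique growth diagram, whose top side is $\jdt(T)$ by Theorem~\ref{thm:jdt}. Thus the first set is in bijection with the diagrams having left side $S$ and top side $V$. So is the second, because the transpose of a growth diagram is a growth diagram.
\end{proof}

\subsection{Quasisymmetric and noncommutative Schur functions}\label{subsec:qsym}

For positive integers $c_1,\dots,c_n$, let
\[ L[c_1,\dots,c_n]=\sum x_{i_1}\cdots x_{i_n}, \]
summed over all $i_1\le\dots\le i_n$ such that $i_m<i_{m+1}$ whenever $c_m\le c_{m+1}$. These are the fundamental quasisymmetric functions. They span $\Qsym$, and in this notation the coproduct \cite{gessel,MR} reads
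\begin{equation}\label{eq:coprod}
\Delta L[c_1,\dots,c_n]=\sum_{m=0}^n L[c_1,\dots,c_m]\otimes L[c_{m+1},\dots,c_n].
\end{equation}
For a tableau $T$ with column sequence $(c_n,\dots,c_1)$, put $L_T=L[c_1,\dots,c_n]$. This depends only on $n$ and the descents of $T$. The \emph{quasisymmetric Schur functions}
\begin{equation}\label{eq:qs}
\qs_\alpha=\sum_{U\in\SCT(\alpha)}L_U
\end{equation}
form a basis of $\Qsym$ \cite{HLMvW}. The \emph{noncommutative Schur functions} $\nqs_\alpha$ are the dual basis of $\Nsym$, and the \emph{skew quasisymmetric Schur functions} $\qs_{\gamma\cskew\beta}$ are defined by
\[ \Delta\qs_\gamma=\sum_\beta\qs_{\gamma\cskew\beta}\otimes\qs_\beta . \]

\section{The noncommutative Littlewood-Richardson rule}\label{sec:rule}

We first recover the formula of \cite[Proposition 3.1]{BLvW} for the skew functions.

\begin{proposition}\label{prop:skew}
For all compositions $\beta$ and $\gamma$,
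\[ \qs_{\gamma\cskew\beta}=\sum_{T\in\SCT(\gamma\cskew\beta)}L_T . \]
\end{proposition}

\begin{proof}
By Proposition~\ref{prop:chains}, $\qs_\gamma$ is the sum of $L[c_1,\dots,c_n]$ over all sequences with $t_{c_1}\cdots t_{c_n}\emptyset=\gamma$. Apply \eqref{eq:coprod} and group the terms according to $\beta=t_{c_{m+1}}\cdots t_{c_n}\emptyset$. For fixed $\beta$, the two tensor factors range independently over $\SCT(\gamma\cskew\beta)$ and $\SCT(\beta)$.
\end{proof}

By duality and the definition of $\qs_{\gamma\cskew\beta}$, the same coefficients $C^\gamma_{\alpha\beta}$ appear in each of the expansions
\[
\nqs_\alpha\cdot\nqs_\beta=\sum_\gamma C^\gamma_{\alpha\beta}\,\nqs_\gamma,\qquad
\Delta\qs_\gamma=\sum_{\alpha,\beta}C^\gamma_{\alpha\beta}\,\qs_\alpha\otimes\qs_\beta,\qquad
\qs_{\gamma\cskew\beta}=\sum_\alpha C^\gamma_{\alpha\beta}\,\qs_\alpha .
\]
We can now state the theorem of Bessenrodt, Luoto and van Willigenburg. Their formulation \cite[Theorem 3.5]{BLvW} is the case $U=U_\alpha$.

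\begin{theorem}[Noncommutative Littlewood-Richardson rule]\label{thm:main}
Let $\alpha,\beta,\gamma$ be compositions, and let $U$ be any SCT of shape $\alpha$. Then $C^\gamma_{\alpha\beta}$ is the number of $T\in\SCT(\gamma\cskew\beta)$ with $\rect(T)=U$.
\end{theorem}

For instance, the tableau in Example~\ref{ex:rect} contributes the term $\nqs_{213}$ to $\nqs_{21}\cdot\nqs_{12}$.

\section{Proof of the noncommutative Littlewood-Richardson rule}\label{sec:proof}

The point to be proved is that the number in Theorem~\ref{thm:main} depends on $U$ only through its shape. Corollary~\ref{cor:switch} replaces each tableau $T$ by a tableau $R$ from a set that does not depend on $U$, so it remains to read off the outer composition shape of $T$ from $R$ and $\alpha$. We first define the operators that do this. We then treat one square of a growth diagram, and finally the whole diagram.

\subsection{The jeu de taquin operators}

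\begin{definition}[\cite{HLMvW,tewari}]
For $k\ge1$, the operator $d_k$ subtracts $1$ from the rightmost part equal to $k$, deleting this part if it becomes $0$. It is undefined if there is no such part. The operator $a_k$ appends a part $k$ at the right end. For $c\ge1$, the \emph{jeu de taquin operator} $u_c$ is
\[ u_c=a_c\,d_1d_2\cdots d_{c-1}. \]
For an SRT $R$ with column sequence $(c_n,\dots,c_1)$ we put $u_R=u_{c_1}\cdots u_{c_n}$.
\end{definition}

\begin{example}
If $\alpha=(3,1,3,2,1)$, then $t_4\alpha=(4,1,3,2,1)$, whereas $u_4$ acts by
\[ \alpha\xrightarrow{d_3}(3,1,2,2,1)\xrightarrow{d_2}(3,1,2,1,1)\xrightarrow{d_1}(3,1,2,1)\xrightarrow{a_4}(3,1,2,1,4). \]
\end{example}

On the multiset of parts, $d_{c-1},\dots,d_1$ lower one part $c-1$ step by step to $0$, and $a_c$ then supplies a part $c$. Hence $u_c$ also has property \eqref{eq:lift}.

If the last part of a composition is $k$, then $d_k,\dots,d_1$ all act on that part, so $u_{k+1}$ simply raises it to $k+1$. Since $u_1=a_1$, it follows that $u_k\cdots u_2u_1=a_k$. Thus any composition $\beta=(\beta_1,\dots,\beta_\ell)$ can be built one part at a time. By \eqref{eq:lift}, the sequence
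\[ (1,2,\dots,\beta_1,\ 1,2,\dots,\beta_2,\ \dots,\ 1,2,\dots,\beta_\ell) \]
is the column sequence of a straight SRT $S_\beta$ of shape $\wt\beta$, and
\begin{equation}\label{eq:Sbeta}
u_{S_\beta}\emptyset=\beta .
\end{equation}

\subsection{A single square}

\begin{lemma}\label{lem:td}
If $t_i$ is defined on both $\alpha$ and $d_k\alpha$, then $t_id_k\alpha=d_kt_i\alpha$.
\end{lemma}

\begin{proof}
Prepending a part does not change which part of $\alpha$ is the rightmost $k$, so the claim holds for $i=1$. Let $i\ge2$, and leave any part $0$ in place until the end of the computation. Let $p$ be the position of the leftmost $i-1$ in $\alpha$, and $q$ the position of the rightmost $k$. Then $p\ne q$, for otherwise $\alpha$ would have only one part $i-1$ and $d_k\alpha$ would have none.

The operator $t_i$ creates an $i$ in position $p$, and $d_k$ creates a $k-1$ in position $q$. If $i=k$ and $q<p$, then each operator selects the part just created by the other, and both sides equal $\alpha$. In every other case neither operator affects the part selected by the other, and both sides raise $\alpha_p$ and lower $\alpha_q$.
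\end{proof}

\begin{lemma}[Local rule for compositions]\label{lem:square}
Suppose that a cell in column $j$ and then a cell in column $i$ are added to the partition $\wt\alpha$, each addition giving a partition.
\begin{enumerate}
\item If the two cells lie in different rows, then $t_iu_j\alpha=u_jt_i\alpha$.
\item If they lie in the same row, so that $i=j+1$, then $t_{j+1}u_j\alpha=u_{j+1}t_j\alpha$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $D=d_1\cdots d_{j-1}$, so that $u_j=a_jD$ and $u_{j+1}=a_{j+1}Dd_j$.

(1) Two different rows of $\wt\alpha$, possibly empty, have lengths $j-1$ and $i-1$. In each of the compositions
\[ \alpha,\quad d_{j-1}\alpha,\quad d_{j-2}d_{j-1}\alpha,\quad\dots,\quad D\alpha, \]
the multiset of parts is that of $\alpha$ with at most one part $j-1$ lowered. So if $i\ge2$ they all have a part $i-1$, and in any case $t_i$ is defined on all of them. Repeated use of Lemma~\ref{lem:td} gives $t_iD\alpha=Dt_i\alpha$. Since $t_i$ is already defined on $D\alpha$, a part appended on the right does not affect its action. Therefore
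\[ t_iu_j\alpha=t_ia_jD\alpha=a_jt_iD\alpha=a_jDt_i\alpha=u_jt_i\alpha . \]

(2) The row of $\wt\alpha$ receiving the cells has length $j-1$, and any row above it has length at least $j+1$. So $\alpha$ has no part $j$, and neither does $D\alpha$. Hence $t_{j+1}$ acts on the last part of $a_jD\alpha$, and also $d_jt_j\alpha=\alpha$. Therefore
\[ t_{j+1}u_j\alpha=a_{j+1}D\alpha=a_{j+1}Dd_jt_j\alpha=u_{j+1}t_j\alpha . \qedhere \]
\end{proof}

\subsection{The whole diagram}

\begin{proposition}\label{prop:commute}
If a growth diagram has left, bottom, top and right sides $S$, $T$, $V$ and $R$, then
\[ t_T\,u_S\,\emptyset=u_R\,t_V\,\emptyset . \]
\end{proposition}

\begin{proof}
Follow a path of right and down steps from the upper left corner to the lower right corner. Starting from $\emptyset$, apply $t_c$ for each right step and $u_c$ for each down step, where $c$ is the column of the cell added by that step. By \eqref{eq:lift}, each operator is defined when it is applied, and the composition reached at each vertex has the entry of the diagram there as its underlying partition.

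Suppose the path reaches a unit square with the composition $\alpha$, and goes down and then right, adding cells in columns $j$ and then $i$. If these cells lie in different rows, the other route around the square uses columns $i$ and then $j$: either the cells are not adjacent and are added in the opposite order, or they are vertically adjacent and $i=j$. If they lie in the same row, the other route uses columns $j$ and then $j+1$. In both cases Lemma~\ref{lem:square} says that the two routes give the same composition. Moving the path across one square at a time takes the left and bottom sides to the top and right sides.
\end{proof}

\begin{example}
For the tableau of Example~\ref{ex:rect} and $S=S_{(1,2)}$, the compositions at the vertices are as follows. Sorting their parts gives the growth diagram.
\[
\begin{array}{ccccccc}
\emptyset&\rt1&1&\rt1&11&\rt2&21\\[2pt]
\dn1&&\dn2&&\dn2&&\dn2\\[2pt]
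1&\rt2&2&\rt1&12&\rt2&22\\[2pt]
\dn1&&\dn1&&\dn1&&\dn1\\[2pt]
11&\rt2&21&\rt1&121&\rt2&221\\[2pt]
\dn2&&\dn3&&\dn3&&\dn3\\[2pt]
12&\rt3&13&\rt1&113&\rt2&213
\end{array}
\]
The upper left and lower left squares are instances of Lemma~\ref{lem:square}(2), and the other seven are instances of Lemma~\ref{lem:square}(1).
\end{example}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\cR^\gamma_{\alpha\beta}$ be the set of SRT $R$ with inner shape $\wt\alpha$ such that
\[ \jdt(R)=S_\beta\qquad\text{and}\qquad u_R\,\alpha=\gamma . \]
Given $U\in\SCT(\alpha)$, put $V=\rho(U)$, so that $V$ has shape $\wt\alpha$ and $t_V\emptyset=\alpha$. By Proposition~\ref{prop:chains}, $\rho_\beta$ identifies the tableaux in $\SCT(\gamma\cskew\beta)$ that rectify to $U$ with the SRT $T$ of inner shape $\wt\beta$ such that
\[ \jdt(T)=V\qquad\text{and}\qquad t_T\,\beta=\gamma . \]
Take the bijection $T\leftrightarrow R$ of Corollary~\ref{cor:switch} with $S=S_\beta$. By \eqref{eq:Sbeta} and Proposition~\ref{prop:commute},
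\[ t_T\,\beta=t_T\,u_{S_\beta}\emptyset=u_R\,t_V\emptyset=u_R\,\alpha . \]
So the conditions $t_T\beta=\gamma$ and $u_R\alpha=\gamma$ correspond under this bijection, and
\begin{equation}\label{eq:count}
\bigl|\{T\in\SCT(\gamma\cskew\beta):\rect(T)=U\}\bigr|=\bigl|\cR^\gamma_{\alpha\beta}\bigr|
\qquad\text{for every }U\in\SCT(\alpha).
\end{equation}

The maps $\rho_\beta$, $\jdt$ and $\rho^{-1}$ all preserve descents, so $L_T=L_{\rect(T)}$ for every SCT $T$. Grouping the terms in Proposition~\ref{prop:skew} by their rectification, and using \eqref{eq:count} and \eqref{eq:qs}, we get
\[ \qs_{\gamma\cskew\beta}=\sum_\alpha\ \sum_{U\in\SCT(\alpha)}\bigl|\cR^\gamma_{\alpha\beta}\bigr|\,L_U=\sum_\alpha\bigl|\cR^\gamma_{\alpha\beta}\bigr|\,\qs_\alpha . \]
The $\qs_\alpha$ are linearly independent, so $C^\gamma_{\alpha\beta}=|\cR^\gamma_{\alpha\beta}|$. Together with \eqref{eq:count}, this proves the theorem.
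\end{proof}

\section{Applications}\label{sec:apps}

\subsection{A right Littlewood-Richardson rule}

Theorem~\ref{thm:main} computes $\nqs_\alpha\cdot\nqs_\beta$ by adding cells to $\beta$. The equality $C^\gamma_{\alpha\beta}=|\cR^\gamma_{\alpha\beta}|$ found in its proof computes the same product by adding cells to $\alpha$.

\begin{corollary}\label{cor:right}
For all compositions $\alpha$ and $\beta$,
\[ \nqs_\alpha\cdot\nqs_\beta=\sum_R\nqs_{u_R\alpha}, \]
where $R$ runs over the SRT with inner shape $\wt\alpha$ and $\jdt(R)=S_\beta$.
\end{corollary}

\begin{example}
The term $\nqs_{143}$ occurs twice in $\nqs_{12}\cdot\nqs_{32}$. The two tableaux $R$ have column sequences $(2,3,4,1,3)$ and $(1,3,4,2,3)$, and act by
\[ 12\to22\to23\to24\to241\to143,\qquad 12\to121\to113\to114\to142\to143 . \]
\end{example}

Among straight SRT with $n$ cells, only $S_{(n)}$ has no descents, and only $S_{(1^n)}$ has $n-1$ descents. Since $\jdt$ preserves descents, Corollary~\ref{cor:right} specializes to Tewari's right Pieri rules \cite[Theorem 9.3]{tewari}:
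\[
\nqs_\alpha\cdot\nqs_{(n)}=\sum_{c_1>\dots>c_n}\nqs_{u_{c_1}\cdots u_{c_n}\alpha},
\qquad
\nqs_\alpha\cdot\nqs_{(1^n)}=\sum_{c_1\le\dots\le c_n}\nqs_{u_{c_1}\cdots u_{c_n}\alpha},
\]
where terms with an undefined index are omitted.

\subsection{The algebra of Poirier and Reutenauer}

The algebra $PR$ of \cite{PR} has the straight SRT as a basis. Let $T_1$ have shape $\mu$ and let $T_2$ have $n$ cells. The product $T_1*T_2$ has one term for each SRT $T$ with inner shape $\mu$ and $\jdt(T)=T_2$, namely the straight SRT obtained from $T$ by filling $\mu$ with the entries of $T_1$ increased by $n$. Because Theorem~\ref{thm:main} allows an arbitrary $U$, it immediately gives the following result of \cite[Section 5.2]{BLvW}.

\begin{corollary}
The linear map $\varphi\colon PR\to\Nsym$ given by $\varphi(T)=\nqs_{t_T\emptyset}$ satisfies $\varphi(T_1*T_2)=\varphi(T_2)\cdot\varphi(T_1)$.
\end{corollary}

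\begin{proof}
Put $\beta=t_{T_1}\emptyset$ and $\alpha=t_{T_2}\emptyset$. The term of $T_1*T_2$ indexed by $T$ is sent to $\nqs_{t_T\beta}$. By Proposition~\ref{prop:chains}, the coefficient of $\nqs_\gamma$ in $\varphi(T_1*T_2)$ is therefore the number of tableaux in $\SCT(\gamma\cskew\beta)$ that rectify to $\rho^{-1}(T_2)\in\SCT(\alpha)$. This number is $C^\gamma_{\alpha\beta}$.
\end{proof}

\section{Further avenues}\label{sec:further}

In \cite[Section 6]{BLvW} it is proposed to study skew versions of the Demazure atoms, which refine the quasisymmetric Schur functions. Atoms are indexed by weak compositions, so the positions of the zero parts, which we have discarded, would have to be retained. The argument above needs only two families of operators that satisfy \eqref{eq:lift} and Lemma~\ref{lem:square}, with the second family reaching every index as in \eqref{eq:Sbeta}. It would be interesting to know whether there are analogous families for weak compositions.

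\begin{thebibliography}{99}

\bibitem{BSS}
G. Benkart, F. Sottile and J. Stroomer, \emph{Tableau switching: algorithms and applications}, J. Combin. Theory Ser. A 76 (1996), 11--43.

\bibitem{BLvW}
C. Bessenrodt, K. Luoto and S. van Willigenburg, \emph{Skew quasisymmetric Schur functions and noncommutative Schur functions}, Adv. Math. 226 (2011), 4492--4532; arXiv:1007.0994.

\bibitem{BTvW}
C. Bessenrodt, V. Tewari and S. van Willigenburg, \emph{Littlewood-Richardson rules for symmetric skew quasisymmetric Schur functions}, J. Combin. Theory Ser. A 137 (2016), 179--206; arXiv:1410.2934.

\bibitem{fomin}
S. Fomin, \emph{Knuth equivalence, jeu de taquin, and the Littlewood-Richardson rule}, Appendix 1 to Chapter 7 of R. P. Stanley, Enumerative Combinatorics, Vol. 2, Cambridge University Press, 1999.

\bibitem{fulton}
W. Fulton, \emph{Young Tableaux}, London Math. Soc. Student Texts 35, Cambridge University Press, 1997.

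\bibitem{GKLLRT}
I. M. Gelfand, D. Krob, A. Lascoux, B. Leclerc, V. S. Retakh and J.-Y. Thibon, \emph{Noncommutative symmetric functions}, Adv. Math. 112 (1995), 218--348.

\bibitem{gessel}
I. M. Gessel, \emph{Multipartite $P$-partitions and inner products of skew Schur functions}, Contemp. Math. 34 (1984), 289--301.

\bibitem{HLMvW}
J. Haglund, K. Luoto, S. Mason and S. van Willigenburg, \emph{Quasisymmetric Schur functions}, J. Combin. Theory Ser. A 118 (2011), 463--490; arXiv:0810.2489.

\bibitem{haiman}
M. D. Haiman, \emph{Dual equivalence with applications, including a conjecture of Proctor}, Discrete Math. 99 (1992), 79--113.

\bibitem{LR}
D. E. Littlewood and A. R. Richardson, \emph{Group characters and algebra}, Philos. Trans. Roy. Soc. London Ser. A 233 (1934), 99--141.

\bibitem{MR}
C. Malvenuto and C. Reutenauer, \emph{Duality between quasi-symmetric functions and the Solomon descent algebra}, J. Algebra 177 (1995), 967--982.

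\bibitem{mason}
S. Mason, \emph{A decomposition of Schur functions and an analogue of the Robinson-Schensted-Knuth algorithm}, S\'em. Lothar. Combin. 57 (2008), Art. B57e.

\bibitem{PR}
S. Poirier and C. Reutenauer, \emph{Alg\`ebres de Hopf de tableaux}, Ann. Sci. Math. Qu\'ebec 19 (1995), 79--90.

\bibitem{RT}
E. Richmond and V. Tewari, \emph{Noncommutative LR coefficients and crystal reflection operators}, Algebr. Comb. 4 (2021), 145--162; arXiv:1905.10942.

\bibitem{schutz}
M.-P. Sch\"utzenberger, \emph{La correspondance de Robinson}, in Combinatoire et repr\'esentation du groupe sym\'etrique, Lecture Notes in Math. 579, Springer, 1977, 59--113.

\bibitem{tewari}
V. Tewari, \emph{Backward jeu de taquin slides for composition tableaux and a noncommutative Pieri rule}, Electron. J. Combin. 22 (2015), no. 1, Paper P1.42; arXiv:1410.2935.

\bibitem{vW}
S. van Willigenburg, \emph{Dual graphs from noncommutative and quasisymmetric Schur functions}, Proc. Amer. Math. Soc. 148 (2020), 1063--1078; arXiv:1907.13094.

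\end{thebibliography}

\end{document}
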